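\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}

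\title{The $p$-curvature conjecture and conformal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conformal blocks of a modular category give connections on generic curves for which every simple closed loop has finite monodromy, although the monodromy group is often infinite. We prove that if their $p$-curvatures vanish for a set of primes of density greater than $1/2$, then the category is weakly integral. This gives the Grothendieck--Katz conjecture for these connections whenever the category is not weakly integral or is weakly group-theoretical; no other modular categories are known. The main tool, valid for arbitrary connections, is that the vanishing of $p$-curvature on a projective variety can be tested on any set of curves spanning the second homology.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $(V,\nabla)$ be an algebraic vector bundle with flat connection on a smooth complex variety. It is defined over a finitely generated ring, so it can be reduced modulo all large primes $p$. The reduction is spanned by horizontal sections exactly when its $p$-curvature is zero.

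\begin{Conjecture}[Grothendieck--Katz]\label{GK}
If the $p$-curvature of $(V,\nabla)$ is zero for all but finitely many $p$, then $(V,\nabla)$ has finite monodromy.
\end{Conjecture}

For a connection on a generic curve, Shankar \cite{Shankar} showed that the hypothesis forces each simple closed loop to have finite monodromy. In rank two this leads to a proof of the conjecture on generic curves, due to Patel, Shankar and Whang \cite{PSW}. In higher rank the strategy meets an obstacle found by Koberda and Santharoubane \cite{KS}: conformal blocks give representations of surface groups which have infinite image, but in which all simple closed loops have finite order. These representations are even fixed by the mapping class group. They are therefore the natural test case for the conjecture on generic curves, and they are the subject of this paper.

Let $\cC$ be a modular fusion category over $\C$. It determines a flat bundle $\cE_{g,n}$ on the moduli space $\M_{g,n}$, namely the endomorphisms of its conformal blocks (see \S2.2). The \emph{conformal block connection on the generic $d$-punctured curve} is the restriction of $\cE_{g,d+1}$ to the generic fiber of $\M_{g,d+1}\to\M_{g,d}$. The category is \emph{weakly integral} if its Frobenius--Perron dimension $\FPdim\cC$ is an integer. Our main theorem is the following.

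\begin{Theorem}\label{gen}
Let $d\geq1$ and $g+d\geq3$. Suppose that the conformal block connection of $\cC$ on the generic $d$-punctured curve of genus $g$ has vanishing $p$-curvature for a set of primes of upper density greater than $1/2$. Then $\cC$ is weakly integral.

The same holds for $d=0$, if $\cC$ has no non-trivial invertible objects and $g$ is larger than the number of simple objects.
\end{Theorem}

The last sentence covers the $\mathrm{SO}(3)$ theories used in \cite{KS}. There is a similar statement on the moduli space itself.

\begin{Theorem}\label{Mg}
Let $g\geq3$. If the flat bundle $\cE_{g,0}$ on $\M_g$ has vanishing $p$-curvature for a set of primes of upper density greater than $1/2$, then $\cC$ is weakly integral.
\end{Theorem}

For Wess--Zumino--Witten categories this is a statement about the Hitchin connection. The problem of studying its $p$-curvature is raised in \cite{BBMP}.

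\begin{Corollary}\label{cor}
Conjecture \ref{GK} holds for the connections of Theorems \ref{gen} and \ref{Mg} if $\cC$ is not weakly integral. It also holds if $\cC$ is weakly group-theoretical, with its positive spherical structure.
\end{Corollary}

We do not prove the conjecture for arbitrary connections on generic curves. Among conformal blocks, we leave open the case of a weakly integral category which is not weakly group-theoretical. No such category is known, and Etingof, Nikshych and Ostrik \cite{ENO2} ask whether one exists.

Both theorems come from a result about individual primes. Fix $N$ such that the twists of $\cC$ lie in $\mu_N$ and the global dimension $\dim\cC$ lies in $\Q(\mu_N)$. For $c$ prime to $N$, let $\sigma_c$ be the automorphism $\zeta\mapsto\zeta^c$ of this field. The \emph{four-point equations} of $\cC$ are its conformal block connections on $\M_{0,4}=\mathbb{P}^1\setminus\{0,1,\infty\}$.

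\begin{Theorem}\label{four}
For all but finitely many of the primes $p$ at which every four-point equation of $\cC$ has vanishing $p$-curvature, we have
$$\sigma_p^{-1}(\dim\cC)=\FPdim\cC.$$
\end{Theorem}

For the Drinfeld center of the Haagerup category, for instance, some four-point equation has non-zero $p$-curvature for almost every $p$ which is not a square modulo $13$. For the Fibonacci category the only four-point equation of rank greater than one is hypergeometric. By \cite[\S6]{Katz72}, its $p$-curvature vanishes for large $p\equiv\pm1 \pmod 5$. So the density $1/2$ in Theorem \ref{gen} cannot be lowered.

Katz \cite{Katz72} proved Conjecture \ref{GK} for Gauss--Manin connections and some of their summands. Esnault and Groechenig \cite{EG26} recently proved it for local systems which are singled out by their local monodromy and the dimension of their space of infinitesimal deformations. The conformal blocks of a general modular category are not known to belong to either class; see \cite{Godfard} for the question of geometric origin. It was also shown recently that \emph{finite} braid group images imply weak integrality \cite{ABCPT,LR2} (see also \cite{Galindo}). This is one direction of the property F conjecture of Naidu and Rowell \cite{NR}. Finite monodromy implies vanishing $p$-curvatures, so Theorem \ref{four} contains the modular case of that result. The new difficulty is that finiteness passes to Galois conjugates of the monodromy representation, whereas the vanishing of $p$-curvatures is not known to do so.

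We get around this in two steps. First, we show that vanishing of the $p$-curvature spreads from the one-dimensional boundary strata of $\Mbar_{0,n}$ to the whole space. Cartier descent then produces a unitary representation of $\pi_1(\M_{0,n})$. We cannot identify it with a Galois conjugate of the given representation, but the two have the same trace on every simple closed loop. This step is Theorem \ref{tech}, which applies to any flat bundle on any smooth projective variety. Second, we arrange many simple closed loops so that their traces form a Toeplitz matrix. The positivity of this matrix forces the equality in Theorem \ref{four}.

Several ingredients are borrowed. The effect of Frobenius on local monodromy is used in \cite{Katz72} and \cite{EG26}. Passing between the Cartier transform and characteristic zero by means of boundedness follows Langer \cite{Langer15} and Esnault--Groechenig \cite{EG20}. Our proof of Theorem \ref{four} ends by comparing the two dimensions of a single simple object, as does the argument of \cite{ABCPT}.

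In \S2 we state Theorem \ref{tech} and deduce Theorem \ref{four}. Sections 3 and 4 contain the arguments in characteristic $p$ and over $\C$ respectively, and \S5 combines them to prove Theorem \ref{tech}. Theorems \ref{gen} and \ref{Mg} and Corollary \ref{cor} are proved in \S6.

\section{Statement of the main result}

\subsection{$p$-curvature}
Let $(V,\nabla)$ be a flat bundle on a smooth variety $Y$ over a perfect field of characteristic $p$, and let $F$ be the absolute Frobenius of $Y$. The $p$-curvature $\psi(D)=\nabla(D)^p-\nabla(D^p)$ may be viewed as a linear map
$$\psi:V\longrightarrow V\otimes F^*\Omega^1_Y.$$
The endomorphisms $\psi(D)$ commute with each other. The formation of $\psi$ is compatible with pullback and with tensor operations (see \cite[\S5]{Katz70} and \cite{OV}).

For a flat bundle $V$ on a smooth connected complex variety, choose a model over a finitely generated ring $R\subset\C$. Let $P(V)$ be the set of primes $p$ for which the $p$-curvature vanishes over $R/p$. A change of model alters $P(V)$ by a finite set. We write $P\subset^*P'$ if $P\setminus P'$ is finite, and $P=^*P'$ if also $P'\subset^*P$. We will use three standard properties.
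\begin{enumerate}
\item $P(V)\subset^*P(f^*V)$ for every morphism $f$, and $P(V)=^*P(f^*V)$ if $f$ is dominant.
\item $P(V\oplus W)=^*P(V)\cap P(W)$.
\item If $\det V$ has finite order, then $P(\End V)=^*P(V)$.
\end{enumerate}
For the third, note that a scalar matrix of trace zero vanishes when $p$ exceeds its size.

\subsection{Conformal blocks}
Our references are \cite{BK} and \cite{ENO1}. Let $I$ be the set of simple objects of $\cC$, and let $N_{ab}^c$ be the multiplicity of $c$ in $a\otimes b$. Write $\theta_a$ for the twist of $a$, $d_a$ for its dimension, and $f_a$ for its Frobenius--Perron dimension. The $d_a$ are real and non-zero, and
$$f_a\geq1,\qquad |d_a|\leq f_a,\qquad \dim\cC=\sum_a d_a^2,\qquad \FPdim\cC=\sum_a f_a^2.$$
The matrix $s$ with entries
\begin{equation}\label{smatrix}
s_{ab}=\frac{1}{\sqrt{\dim\cC}}\sum_cN_{a^*b}^c\,\frac{\theta_c}{\theta_a\theta_b}\,d_c
\end{equation}
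is symmetric and unitary, and $s_{ab^*}=\overline{s_{ab}}$. The characters of the fusion ring are the maps $a\mapsto s_{ak}/s_{\one k}$ for $k\in I$. If $T$ is the diagonal matrix of twists, then
\begin{equation}\label{verlinde}
N_{ab}^c=\sum_k\frac{s_{ak}s_{bk}\overline{s_{ck}}}{s_{\one k}},\qquad sTs=\xi\,T^{-1}sT^{-1}\quad\text{with }|\xi|=1.
\end{equation}

For $\ba\in I^n$, the space of conformal blocks $V_g(\ba)$ is a projective representation of $\pi_1(\M_{g,n})$. Its dimension is the multiplicity of $\one$ in $a_1\otimes\dots\otimes a_n\otimes H^{\otimes g}$, where $H=\bigoplus_{a}a\otimes a^*$. It satisfies \emph{factorization}. If the surface is cut along disjoint simple closed curves, then $V_g(\ba)$ is the direct sum, over all labellings of these curves, of the tensor products of the conformal blocks of the pieces. The Dehn twist about a curve labelled $x$ acts by $\theta_x$, up to a common scalar. We put
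$$\cE_{g,n}=\bigoplus_{\ba\in I^n}\End V_g(\ba).$$
Local systems will be identified with algebraic flat bundles with regular singularities.

In genus zero we use a linear representation. The pure braid group on $n-1$ strands acts on $V_0(\ba)=\Hom(a_n^*,a_1\otimes\dots\otimes a_{n-1})$. We embed $\M_{0,n}$ in the space of configurations of $n-1$ points of $\C$ by placing the first two points at $0,1$ and the last at $\infty$. This makes $V_0(\ba)$ a representation $\rho_\ba$ of $\pi_1(\M_{0,n})$, in which every Dehn twist has order dividing $N$. The four-point equations are the $V_0(\bx)$ with $\bx\in I^4$, and we put
$$P_4=\bigcap_{\bx\in I^4}P(V_0(\bx)).$$

A \emph{boundary line} is a map $\Mbar_{0,4}\to\Mbar_{g,n}$ obtained by attaching a fixed pointed curve at some of the four points of a varying rational curve. Cutting out the corresponding four-holed sphere gives a decomposition
$$V_g(\ba)=\bigoplus_{\bx\in I^4}V_0(\bx)\otimes\C^{m_\bx}.$$
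Let $W$ be the flat bundle $\bigoplus_\bx V_0(\bx)^{\oplus m_\bx}$ on $\M_{0,4}$.

\begin{Lemma}\label{boundary}
Let $Y$ be a smooth connected variety, and $Y\to\Mbar_{g,n}$ a dominant map such that the pullback of $\End V_g(\ba)$ extends to a flat bundle $V$ on $Y$. Let $f:Z\to Y$ be a smooth curve which dominates a boundary line. Then $f^*V$ and $\End W$ become isomorphic on a curve dominating both $Z$ and $\M_{0,4}$. If $g=0$, the same holds with $V_0(\ba)$ and $W$ in place of their endomorphism bundles.
\end{Lemma}

\begin{proof}
After replacing $Z$ by a curve dominating it, we may assume that it maps to $\M_{0,4}$. A loop in $Z$ can be pushed off the boundary by a small homotopy in $Y$. The resulting mapping class is supported on the four-holed sphere and on annuli about the vanishing cycles. On the four-holed sphere it is given by the image of the loop in $\pi_1(\M_{0,4})$, up to boundary twists. By factorization, it acts on each summand $V_0(\bx)\otimes\C^{m_\bx}$ through that image, multiplied by a diagonal matrix of $N$th roots of unity on $\C^{m_\bx}$ (and by a common scalar if $g>0$). So the two monodromy representations agree on a subgroup of finite index in $\pi_1(Z)$. Both connections have regular singularities, and the lemma follows.
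\end{proof}

\subsection{The four-point equations}
Here is the main technical result.

\begin{Theorem}\label{tech}
Let a finite group $G$ act on a smooth connected projective complex variety $Y$, and let $V$ be a $G$-equivariant flat bundle on $Y$. Let $f_i:Z_i\to Y$ be finitely many maps from smooth projective curves. Assume that no non-zero class in $H^2(Y,\R)^G$ has degree zero on every $Z_i$. Put $P=\bigcap_iP(f_i^*V)$.
\begin{enumerate}
\item We have $P\subset^*P(V)$.
\item Suppose that infinitely many primes in $P$ are congruent to $c$ modulo $|G|$. Then there is a $G$-equivariant unitary local system $U$ on $Y$ with the following property. Whenever $h\in G$ fixes $y\in Y$, the eigenvalues of $h$ on $V_y$ are the $c$th powers of its eigenvalues on $U_y$, counted with multiplicity.
\end{enumerate}
\end{Theorem}

No assumption is made on the images of the groups $\pi_1(Z_i)$. In the rest of this section we deduce Theorem \ref{four}. A \emph{multitwist} is a product of powers of Dehn twists about disjoint curves.

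\begin{Proposition}\label{twist}
Suppose that infinitely many primes in $P_4$ are congruent to $c$ modulo $N$. For every $n\geq4$ and $\ba\in I^n$, there is a unitary representation $u_\ba$ of $\pi_1(\M_{0,n})$ such that
$$\tr u_\ba(\gamma)=\sigma_c^{-1}\bigl(\tr\rho_\ba(\gamma)\bigr)\quad\text{for every multitwist }\gamma.$$
\end{Proposition}

\begin{proof}
Let $D$ be the boundary of $\Mbar_{0,n}$. Kawamata's lemma \cite[Theorem 17]{Kawamata} gives a finite Galois cover $Y\to\Mbar_{0,n}$ with $Y$ smooth, branched along a simple normal crossings divisor $D\cup D'$, whose ramification indices along $D$ are divisible by $N$. Let $G$ be its group.

Equivariant local systems on $Y$ correspond to representations of $\pi_1(\Mbar_{0,n}\setminus(D\cup D'))$ in which the order of the loop about each component divides the ramification index. At any point of $\Mbar_{0,n}$, the local fundamental group acts through the action of the stabilizer $G_y$ on the fiber at a point $y$ above it. In particular, $\rho_\ba$ gives an equivariant flat bundle $V$ on $Y$.

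The one-dimensional strata of $\Mbar_{0,n}$ are boundary lines, and they span its second homology \cite{Keel}. Choose a smooth projective curve $Z_i\to Y$ dominating each of them. Since $H^2(Y,\R)^G=H^2(\Mbar_{0,n},\R)$, the hypothesis of Theorem \ref{tech} holds. Lemma \ref{boundary} gives $P_4\subset^*P$. After changing $c$ by a multiple of $N$, infinitely many primes in $P$ are congruent to $c$ modulo $|G|$. Let $U$ be the resulting unitary local system.

Raising to the power $c$ permutes the $|G|$th roots of unity. The loops about the components of $D'$ act trivially on $V$, so they act trivially on $U$. Hence $U$ comes from a unitary representation $u_\ba$ of $\pi_1(\M_{0,n})$. A multitwist is conjugate to the image of an element of a local fundamental group, and its eigenvalues under $\rho_\ba$ lie in $\mu_N$. Its eigenvalues under $u_\ba$ are therefore obtained by applying $\sigma_c^{-1}$.
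\end{proof}

We also need an identity for modular categories. The Frobenius--Perron dimension is a character of the fusion ring, so there is a $j\in I$ such that $f_x=s_{xj}/s_{\one j}$ for all $x$. The $j$th column of $s$ is then real, and the unitarity of $s$ gives
\begin{equation}\label{FP}
\FPdim\cC=s_{\one j}^{-2}=(\dim\cC)/d_j^2.
\end{equation}
For $b\in I$, define
$$w_b=\frac{1}{f_b\FPdim\cC}\sum_{x,y\in I}f_xf_yN_{xb}^y\,\frac{\theta_y}{\theta_x\theta_b}.$$

\begin{Lemma}\label{bias}
We have $w_b=N_{jb}^j/(\theta_bf_b)$. If every $w_b$ is real and non-negative, then $\dim\cC=\FPdim\cC$.
\end{Lemma}

\begin{proof}
By \eqref{FP} and \eqref{verlinde},
\begin{align*}
\theta_bf_bw_b&=\sum_{x,y}s_{xj}s_{yj}N_{xb}^y\,\theta_y\overline{\theta_x}
=\sum_k\frac{s_{bk}}{s_{\one k}}\Bigl|\sum_ys_{jy}\theta_y\overline{s_{yk}}\Bigr|^2\\
&=\sum_k\frac{s_{bk}}{s_{\one k}}\,|(sTs)_{jk^*}|^2
=\sum_k\frac{s_{bk}}{s_{\one k}}\,|s_{jk}|^2=N_{jb}^j.
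\end{align*}
Now suppose that all $w_b\geq0$. Since $N_{jb}^j=N_{j^*j}^b$, every constituent $b$ of $j^*\otimes j$ has $\theta_b=1$. Then \eqref{smatrix} gives $f_j=s_{jj}/s_{\one j}=\theta_j^{-2}d_j$, so $|d_j|=f_j\geq1$. By \eqref{FP}, $\FPdim\cC\leq\dim\cC$. The opposite inequality holds because $|d_a|\leq f_a$ for all $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Suppose that infinitely many primes in $P_4$ are congruent to $c$ modulo $N$. We must show that $\sigma_c^{-1}(\dim\cC)=\FPdim\cC$. Extend $\sigma_c^{-1}$ to an automorphism $\sigma$ of $\C$, and let $\cC'$ be the conjugate of $\cC$ by $\sigma$. It is a modular category with the same fusion rules, and hence the same numbers $f_a$. Its twists are $\theta'_a=\sigma(\theta_a)$, and $\dim\cC'=\sigma(\dim\cC)$. Fix $b\in I$, and let $w$ be the number $w_b$ attached to $\cC'$. By Lemma \ref{bias}, it is enough to prove that $w\geq0$.

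Let $m\geq2$. Take $m$ fixed points of $\C$ labelled $a_1,\dots,a_m$, a moving point labelled $b$, and the point $\infty$ labelled $a_\infty$. Write $\ba=(a_1,\dots,a_m,b,a_\infty)$. Choose the standard loops $\gamma_1,\dots,\gamma_m$ of the moving point about the fixed points, and put
$$\beta_k=\gamma_1\cdots\gamma_k\in\pi_1(\M_{0,m+2}),\qquad 0\leq k\leq m.$$
For $k<l$, the element $\beta_k^{-1}\beta_l=\gamma_{k+1}\cdots\gamma_l$ moves the point along a simple closed loop enclosing the points $k+1,\dots,l$. It is a multitwist: it is the quotient of the Dehn twists about the two sides of this loop.

Under $\rho_\ba$, this element is conjugate to the double braiding of $b$ with $a_{k+1}\otimes\dots\otimes a_l$. The double braiding of simple objects $x$ and $b$ acts by $\theta_y/\theta_x\theta_b$ on the $y$-isotypic part of $x\otimes b$. Write $[X:x]$ for the coefficient of $x$ in an element $X$ of the fusion ring. Proposition \ref{twist} gives
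\begin{equation}\label{trace}
\tr u_\ba(\beta_k^{-1}\beta_l)=\sum_{x,y}[a_{k+1}\cdots a_l:x]\,N_{xb}^y\,[a_1\cdots a_k\,a_{l+1}\cdots a_m\,a_\infty:y^*]\,\frac{\theta'_y}{\theta'_x\theta'_b}.
\end{equation}

We now average over all the labels other than $b$. Put $\Delta=\FPdim\cC$ and
$$\tau(\gamma)=\frac{\Delta}{f_b}\sum_{a_1,\dots,a_m,a_\infty}\frac{f_{a_1}\cdots f_{a_m}f_{a_\infty}}{\Delta^{m+1}}\,\tr u_\ba(\gamma).$$
The element $e=\Delta^{-1}\sum_af_a\,a$ of the real fusion algebra satisfies $xe=f_xe$ for all $x\in I$, so $e^2=e$. It follows that $\tau(1)=(\Delta/f_b)[be:\one]=1$. Both products of labels in \eqref{trace} are non-empty, so each averages to $e$. Hence
$$\tau(\beta_k^{-1}\beta_l)=w\qquad\text{for all }k<l.$$

The function $\tau$ is a non-negative combination of characters of unitary representations. So the matrix $\bigl(\tau(\beta_k^{-1}\beta_l)\bigr)_{0\leq k,l\leq m}$ is positive semidefinite. It has entries $1$ on the diagonal, $w$ above it, and $\overline w$ below it. Evaluating its Hermitian form on $(1,\dots,1)$ gives
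$$1+m\operatorname{Re}w\geq0.$$
Next take the vector $(1,z,\dots,z^m)$ with $z=e^{\pm2\pi i/(m+1)}$. Since
$$\sum_{k<l}z^{l-k}=(m+1)\frac{z}{1-z}=\frac{m+1}{2}\Bigl(-1\pm i\cot\frac{\pi}{m+1}\Bigr),$$
we obtain
$$|\operatorname{Im}w|\,\cot\frac{\pi}{m+1}\leq1-\operatorname{Re}w.$$
The number $w$ does not depend on $m$. Letting $m\to\infty$ shows that it is real and non-negative.
\end{proof}

\section{Computations in characteristic $p$}
In this section $k$ is an algebraically closed field of characteristic $p$, and $Y$ is a smooth connected projective variety of dimension $\delta$ over $k$. A finite group $G$ of order prime to $p$ acts on $Y$, and $V$ is an equivariant flat bundle of rank $r$ with $p$-curvature $\psi$.

\subsection{The characteristic polynomial}
Over any algebraically closed field, call a polynomial
$$Q=t^r+\alpha_1t^{r-1}+\dots+\alpha_r,\qquad\alpha_\nu\in H^0(Y,\Sym^\nu\Omega_Y^1),$$
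\emph{split} if at each closed point $y$ it has the form $\prod_\nu(t-\eta_\nu)$, with $\eta_\nu$ in the cotangent space at $y$.

\begin{Lemma}\label{charpoly}
There is a $G$-invariant split polynomial $Q$ such that $\det(t-\psi)=F^*Q$. If $f:Z\to Y$ is a map from a smooth curve and $f^*V$ has vanishing $p$-curvature, then $f^*Q=t^r$.
\end{Lemma}

\begin{proof}
The coefficients of $\det(t-\psi)$ are horizontal for the canonical connection, so they descend uniquely along $F$ (see \cite{LP} and \cite[\S3]{EG20}). This gives $Q$, and uniqueness shows that it is invariant. At a closed point, the commuting operators $\psi(D)$ can be simultaneously triangularized. As $k$ is perfect, $Q$ is split. The last assertion holds because $p$-curvature commutes with pullback and the Frobenius of $Z$ is faithfully flat.
\end{proof}

\subsection{The Cartier transform}
Fix a $G$-linearized ample line bundle $\cO(1)$ with class $L$, and compute degrees and slopes with respect to it. Choose $m\geq1$ such that $T_Y(m)$ and $V^*(m)$ are globally generated. Then $\Omega^1_Y$ and $V$ are subbundles of direct sums of copies of $\cO(m)$. Put $B=mL^\delta$.

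\begin{Proposition}\label{cartier}
Assume that $Y$ lifts to $W_2(k)$ together with the action of $G$, that $V$ has numerically trivial Chern classes, and that $p>rB$. If $Q=t^r$, then there is an equivariant Higgs bundle $(E,\varphi)$ of rank $r$ on $Y$ with the following properties.
\begin{enumerate}
\item Zariski locally, $(V,\psi)$ is isomorphic to $(F^*E,F^*\varphi)$.
\item If $h\in G$ fixes $y$, the eigenvalues of $h$ on $V_y$ are the $p$th powers of its eigenvalues on $E_y$.
\item The Chern classes of $E$ are numerically trivial.
\item $(E,\varphi)$ is slope semistable, and $\mu_{\max}(E)\leq(r-1)B$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The operators $\psi(D)$ commute and are nilpotent, so any product of $r$ of them vanishes. We use the theorem of Ogus and Vologodsky \cite[Theorem 2.8]{OV}; see \cite{LSZ} for an explicit construction. A lift to $W_2(k)$ determines an exact equivalence $C^{-1}$ from Higgs sheaves which are nilpotent of level less than $p$ to flat sheaves whose $p$-curvature is nilpotent of level less than $p$. On sheaves with zero Higgs field it is $F^*$. In general, $C^{-1}(E,\varphi)$ is locally isomorphic to $F^*E$, with $p$-curvature $F^*\varphi$ up to a sign convention. Here we identify $Y$, as a scheme, with its Frobenius twist.

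Write $V=C^{-1}(E,\varphi)$. This gives (1), and $E$ is locally free because $F$ is faithfully flat. The action of $G$ lifts to $W_2(k)$, so $(E,\varphi)$ is equivariant.

A nilpotent Higgs sheaf has a canonical finite filtration, by the kernels of the iterates of its Higgs field, whose graded pieces have zero Higgs field. By exactness,
\begin{equation}\label{Kclass}
[C^{-1}(E')]=F^*[E']
\end{equation}
in the Grothendieck group, for every Higgs subsheaf $E'\subset E$. For $E'=E$ this holds in the equivariant Grothendieck group. Derived restriction to $y$ gives (2), since the order of $h$ is prime to $p$. We also get $\ch_\nu(V)=p^\nu\ch_\nu(E)$, which gives (3).

Every subsheaf of $V$ has degree at most $rB$. By \eqref{Kclass}, a Higgs subsheaf $E'\subset E$ therefore has $p\deg E'\leq rB<p$. Degrees are integers, so $\deg E'\leq0$, and $(E,\varphi)$ is semistable.

Finally, let $E'$ be a non-zero proper step of the Harder--Narasimhan filtration of the bundle $E$. It has positive degree, so it is not preserved by $\varphi$. We obtain a non-zero map $E'\to(E/E')\otimes\Omega^1_Y$, and hence a non-zero map $E'\to(E/E')(m)$. Thus consecutive slopes of $E$ differ by at most $B$. This proves (4).
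\end{proof}

\section{Vanishing theorems over the complex numbers}
In this section $Y$, $G$ and $f_i:Z_i\to Y$ are as in Theorem \ref{tech}. We again write $\delta=\dim Y$, and fix a $G$-invariant ample class $L$.

\subsection{Preliminaries}

\begin{Lemma}\label{form}
Let $\omega$ be a continuous semipositive $(1,1)$-form on $Y$ which is closed as a current. If $f_i^*h^*\omega=0$ for all $i$ and all $h\in G$, then $\omega=0$.
\end{Lemma}

\begin{proof}
Replacing $\omega$ by $\sum_hh^*\omega$, we may assume that it is invariant. Smoothing by the heat operator gives closed smooth forms in the class of $\omega$ which converge to it uniformly. So the degree of this class on $Z_i$ is $\int_{Z_i}f_i^*\omega=0$. By hypothesis the class is zero. Hence $\int_Y\omega\wedge\kappa^{\delta-1}=0$ for a K\"ahler form $\kappa$, and semipositivity gives $\omega=0$.
\end{proof}

\begin{Proposition}\label{split}
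Let $Q$ be a $G$-invariant split polynomial of degree $r$ on $Y$. If $f_i^*Q=t^r$ for all $i$, then $Q=t^r$.
\end{Proposition}

\begin{proof}
Let $\Sigma$ be the variety of tuples $(y,\eta_1,\dots,\eta_r)$ such that $Q_y=\prod_\nu(t-\eta_\nu)$. Locally on $Y$, each coordinate of each $\eta_\nu$ satisfies a monic equation. So $\Sigma\to Y$ is finite, and it is surjective because $Q$ is split. By unique factorization, the formula
$$\omega_y=\sqrt{-1}\,\sum_\nu\eta_\nu\wedge\overline{\eta_\nu}$$
defines an invariant semipositive form on $Y$. It is continuous because $\Sigma\to Y$ is proper.

Resolve a component of $\Sigma$ which dominates $Y$, to get a generically finite map $q:\widetilde Y\to Y$ with $\widetilde Y$ smooth and projective. The $\eta_\nu$ give holomorphic $1$-forms on $\widetilde Y$, and these are closed. So $q^*\omega$ is closed, and hence so is the current $\omega=(\deg q)^{-1}q_*q^*\omega$. Our hypothesis says that $f_i^*\omega=0$ for all $i$. By Lemma \ref{form}, $\omega=0$, so all the $\eta_\nu$ vanish.
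\end{proof}

\subsection{Higgs bundles}
We use two results of Simpson \cite[Theorems 1 and 2, Corollary 3.10]{Simpson}. First, the slope semistable Higgs bundles with
\begin{equation}\label{chern}
\ch_1\cdot L^{\delta-1}=\ch_2\cdot L^{\delta-2}=0
\end{equation}
form an abelian category, in which every object is an iterated extension of stable ones and all subobjects are subbundles. Second, a semisimple object has a harmonic metric. For such a metric, the Higgs field and its adjoint are closed for the Chern connection. If the Higgs field is zero, the Chern connection is flat.

\begin{Proposition}\label{higgs}
Let $(E,\varphi)$ be an equivariant slope semistable Higgs bundle satisfying \eqref{chern}. Suppose that the Higgs field induced on each $f_i^*E$ is zero. Then $\varphi=0$. Moreover, $E$ has an invariant filtration by subbundles whose associated graded underlies an equivariant unitary local system.
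\end{Proposition}

\begin{proof}
Let $E_\bullet$ be the socle filtration of $(E,\varphi)$ in Simpson's category. It is canonical, so it is invariant under $G$. Let $(U,\varphi_0)$ be the associated graded, equipped with a harmonic metric. The form $\sqrt{-1}\,\tr(\varphi_0\wedge\varphi_0^*)$ is closed and semipositive. It vanishes along every translate of every $Z_i$, because $\varphi_0$ does. By Lemma \ref{form}, $\varphi_0=0$. So $U$ is a unitary flat bundle.

Holomorphic maps between unitary flat bundles on $Y$ are horizontal. Hence $G$ preserves the connection on $U$, and by averaging we may assume that it preserves the metric.

Suppose that $\varphi\neq0$, and let $l\geq1$ be maximal such that $\varphi(E_\nu)\subset E_{\nu-l}\otimes\Omega^1_Y$ for all $\nu$. Then $\varphi$ induces a non-zero invariant section $\varphi_l$ of $\End U\otimes\Omega^1_Y$, which vanishes along every $Z_i$. On a compact K\"ahler manifold, a holomorphic form with values in a unitary flat bundle is closed. So Lemma \ref{form} applies to $\sqrt{-1}\,\tr(\varphi_l\wedge\varphi_l^*)$. It gives $\varphi_l=0$, a contradiction.
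\end{proof}

\section{Proof of the main technical result}

\subsection{Setup}
We keep the notation of Theorem \ref{tech}, and let $r$ be the rank of $V$. For each $h\in G$, choose a point in each connected component of the fixed locus $Y^h$. The eigenvalues of $h$ on an equivariant bundle are locally constant on $Y^h$, so it is enough to prove part (2) at these points.

Choose a ring $R\subset\C$, smooth over $\Z$ and containing $1/|G|$ and the $|G|$th roots of unity, over which all the data are defined. This includes the chosen points and a linearized ample line bundle. After localizing $R$, we may assume the following.
\begin{enumerate}
\item For $\nu\leq r$, the modules $H^0(Y,\Sym^\nu\Omega^1_Y)$ are free and their formation commutes with base change.
\item A single integer $m$ satisfies the conditions of \S3.2 on all fibers.
\item The Chern classes of $V$ are numerically trivial on all fibers.
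\end{enumerate}
For the last condition, note that a flat bundle on a complex variety has trivial rational Chern classes. We invert a prime $\ell$ and specialize in $\ell$-adic cohomology.

Let $P'$ be an infinite subset of $P$, from which we discard finitely many primes as needed. For each $p\in P'$ we choose a homomorphism $\iota_p:R\to\overline{\mathbb{F}}_p$, with fiber $(Y_p,V_p)$, subject to two conditions:
\begin{enumerate}
\item[(a)] each non-zero element of $R$ is killed by only finitely many $\iota_p$;
\item[(b)] if $p\notin P(V)$, then $V_p$ has non-zero $p$-curvature.
\end{enumerate}
This is possible by a diagonal argument. Indeed, $R$ is countable, and a non-zero element of $R$ is invertible on a dense open subset of $\Spec R/p$ for all large $p$. Condition (b) holds on a non-empty open subset of $\Spec R/p$.

Let $\cU$ be a non-principal ultrafilter on $P'$, and let $K$ be the corresponding ultraproduct of the fields $\overline{\mathbb{F}}_p$. It is algebraically closed of characteristic zero, and has the cardinality of the continuum. By (a), the map $R\to K$ is injective. We may therefore identify $K$ with $\C$ as an $R$-algebra.

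Let $S$ be a scheme of finite type over $R$. Points $t_p\in S(\overline{\mathbb{F}}_p)$ lying over the $\iota_p$ then have a \emph{limit} $t\in S(\C)$. The point $t$ lies in a given constructible subset of $S$ if and only if $t_p$ does for $\cU$-almost all $p$.

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{tech}]
Let $Q_p$ be the polynomial attached to $V_p$ by Lemma \ref{charpoly}. The $Q_p$ are points of the affine space associated with $\bigoplus_{\nu=1}^rH^0(Y,\Sym^\nu\Omega^1_Y)$. Being invariant, being split, and pulling back to $t^r$ on each $Z_i$ are constructible conditions. So the limit of the $Q_p$ has these properties, and it equals $t^r$ by Proposition \ref{split}. Hence $Q_p=t^r$ for $\cU$-almost all $p$.

As $R$ is smooth over $\Z$, each $\iota_p$ lifts to $W_2(\overline{\mathbb{F}}_p)$. So $Y_p$ lifts together with the action of $G$. Proposition \ref{cartier} now gives an equivariant Higgs bundle $(E_p,\varphi_p)$ on $Y_p$, for $\cU$-almost all $p$. By part (1) of that proposition, $\varphi_p$ vanishes along every $Z_i$.

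The $E_p$ have the Hilbert polynomial of $\cO^{\oplus r}$, and their maximal slopes are bounded independently of $p$. By Langer's theorem \cite[Theorem 4.2]{Langer04}, the torsion-free sheaves on the geometric fibers of $Y\to\Spec R$ with a fixed Hilbert polynomial and bounded maximal slope form a bounded family. Higgs fields and $G$-linearizations on a bounded family of bundles are parametrized by a scheme of finite type. So all the $(E_p,\varphi_p)$ are members of one family of equivariant Higgs bundles, over a scheme of finite type over $R$. Let $(E,\varphi)$ be their limit.

The Higgs bundle $(E,\varphi)$ satisfies \eqref{chern}, and $\varphi$ vanishes along every $Z_i$. It is semistable, since a destabilizing Higgs subsheaf would spread out and destabilize $(E_p,\varphi_p)$ for $\cU$-almost all $p$. By Proposition \ref{higgs}, $\varphi=0$. Therefore $\varphi_p=0$, and $V_p$ has vanishing $p$-curvature, for $\cU$-almost all $p$.

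If $P\setminus P(V)$ were infinite, we could take it as $P'$ and contradict (b). This proves (1).

For (2), take $P'$ to be the set of primes in $P$ which are congruent to $c$ modulo $|G|$. Let $h\in G$, and let $y$ be one of the chosen points of $Y^h$. By Proposition \ref{cartier}(2), the eigenvalues of $h$ on $(V_p)_y$ are the $c$th powers of those on $(E_p)_y$. This relation passes to the limit. Let $U$ be the equivariant unitary local system given by Proposition \ref{higgs}. The eigenvalues of $h$ on $U_y$ and on $E_y$ are the same, so $U$ has the required property.
\end{proof}

\section{Applications}
We first record a consequence of Theorem \ref{four}.

\begin{Lemma}\label{density}
Let $P$ be a set of primes of upper density greater than $1/2$. If $P\subset^*P(\End V_0(\bx))$ for all $\bx\in I^4$, then $\cC$ is weakly integral.
\end{Lemma}

\begin{proof}
The determinant of $V_0(\bx)$ has finite order, because $\pi_1(\M_{0,4})$ is generated by Dehn twists. So $P\subset^*P_4$. By Theorem \ref{four} and Dirichlet's theorem, $\sigma_c^{-1}(\dim\cC)=\FPdim\cC$ for more than half of the classes $c\in(\Z/N)^\times$. These classes form a coset of the stabilizer of $\dim\cC$, so the stabilizer is the whole group. Hence $\FPdim\cC$ is rational. It is an algebraic integer, so it is an integer.
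\end{proof}

\subsection{The generic $d$-punctured curve}

\begin{proof}[Proof of Theorem \ref{gen}]
Let $P$ be the given set of primes. If $(g,d)=(0,3)$, the theorem is Lemma \ref{density}. Otherwise we choose a stable $d$-pointed curve $X_0$ of genus $g$ with two smooth components. One is a rational curve with three special points, and we call the other $X'$.
\begin{itemize}
\item If $d\geq3$, the rational component has two punctures and one node, and $X'$ has genus $g$.
\item If $d=2$, it has one puncture and two nodes, and $X'$ has genus $g-1$.
\item If $d\leq1$, it has three nodes, and $X'$ has genus $g-2$.
\end{itemize}

Take an \'etale chart of $\Mbar_{g,d}$ at $X_0$, and extract $N$th roots of the equations of the boundary components. Call the resulting smooth base $S$. Let $Y\to S$ be the universal curve with its nodes and marked points removed. Dehn twists act on $\cE_{g,d+1}$ with order dividing $N$, so its pullback extends to a flat bundle $V$ on $Y$.

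For almost all $p\in P$, the $p$-curvature of $V$ relative to $S$ vanishes generically, and hence everywhere. In particular, it vanishes on the rational component $Z\subset Y$ of the special fiber. The curve $Z$ dominates a boundary line of $\Mbar_{g,d+1}$. By Lemma \ref{boundary}, $P\subset^*P(\End V_0(\bx))$ for every $\bx\in I^4$ which has $m_\bx\neq0$ for some $\ba\in I^{d+1}$. By Lemma \ref{density}, it remains to see that every $\bx$ has this property.

The labels of the moving point and of the punctures on $Z$ can be prescribed freely. The multiplicity $m_\bx$ is then the dimension of the space of conformal blocks of $X'$. If $d\geq1$, then $X'$ carries a puncture, and we can choose its label so that this space is non-zero.

If $d=0$, then $m_\bx=\dim\Hom(x_1\otimes x_2\otimes x_3,H^{\otimes(g-2)})$, where $x_1,x_2,x_3$ label the nodes. A modular category without non-trivial invertible objects is equal to its adjoint subcategory \cite[\S6]{GN}; that is, it is generated by $H$. Since $H$ contains $\one$, the set of constituents of $H^{\otimes k}$ grows strictly with $k$ until it is all of $I$. As $g-2\geq|I|-1$, we get $m_\bx\neq0$.
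\end{proof}

\subsection{The moduli space of curves}

\begin{proof}[Proof of Theorem \ref{Mg}]
Attach a fixed smooth curve of genus $g-3$ at all four points of a rational curve. This gives a boundary line of $\Mbar_g$. Choose an \'etale chart of $\Mbar_g$ at a general point of this line, and extract $N$th roots of the equations of the boundary components. We obtain a smooth variety $Y$ over which $\cE_{g,0}$ extends, and $Y$ contains a curve dominating the line.

By Lemma \ref{boundary}, $P(\cE_{g,0})\subset^*P(\End V_0(\bx))$ whenever $m_\bx\neq0$. Here
$$m_\bx=\dim V_{g-3}(x_1^*,\dots,x_4^*)\geq\dim V_0(\bx).$$
So every non-zero four-point equation occurs, and Lemma \ref{density} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\cC$ is not weakly integral, Theorems \ref{gen} and \ref{Mg} show that the $p$-curvature is non-zero for a set of primes of lower density at least $1/2$. So Conjecture \ref{GK} holds.

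Suppose that $\cC$ is weakly group-theoretical, with its positive spherical structure. Li and Ruan \cite[Theorem 5.2]{LR1} proved that the mapping class groups of closed surfaces then have finite projective image. A surface with boundary embeds in its double, so by factorization the same holds for every $V_g(\ba)$. Hence all the $\cE_{g,n}$ have finite monodromy.
\end{proof}

\end{document}
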